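\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\title[Elementary upper bounds for translative packings]{Elementary upper bounds for the density of translative packings of polytopes with tetrahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, that translates of a regular tetrahedron cannot be packed with density $0.37441$ or more. This implies the bound $0.37456\ldots$ which Dostert, Guzm\'an, de Oliveira Filho, and Vallentin obtained by semidefinite programming and interval arithmetic. We also prove, with better constants, all their other bounds for polytopes: those for the cuboctahedron, the truncated cube, the octahedron, and the truncated tetrahedron. We do not recover their four bounds for smooth superballs.

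The main idea is to replace each tetrahedron by its circumscribed cube. The cubes overlap only at their corners, and many large overlaps force empty space in front of the facets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hales' solution of Kepler's problem \cite{Hales} shows how much work it can take to bound the density of packings in three-dimensional space. Hilbert's 18th problem raises the same question for regular tetrahedra. There it remains open, even if all tetrahedra are required to be parallel.

Let $\Kcal \subseteq \R^3$ be a convex body. Its translates $p + \Kcal$, with $p \in X$, form a \defi{translative packing} if their interiors are disjoint, that is, if no difference of two distinct points of $X$ lies in the interior of $\Kcal - \Kcal$. The upper density of the packing is
\[
\limsup_{r \to \infty} \sup_{c \in \R^3} \frac{\vol (B(c,r) \cap (X + \Kcal))}{\vol B(c,r)},
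\]
where $B(c,r)$ denotes a Euclidean ball. We write $\delta(\Kcal)$ for the supremum of these densities.

The case where $X$ is a lattice is well understood. Minkowski \cite{Minkowski} found the optimal density $18/19$ for the octahedron. Groemer \cite{Groemer} and Hoylman \cite{Hoylman} found the optimal density $18/49$ for the tetrahedron, and Betke and Henk \cite{BetkeHenk} gave an algorithm for arbitrary three-dimensional polytopes.

For general $X$, Zong \cite{Zong2014} proved the upper bound $0.3840\ldots$ for the tetrahedron by a long geometric case analysis. Dostert, Guzm\'an, de Oliveira Filho, and Vallentin \cite{DGOV} lowered it to $0.3745\ldots$ and treated several other bodies as well. They use the Fourier-analytic bound of Cohn and Elkies \cite{CohnElkies}. Their auxiliary functions come from polynomials of degree $26$, found with invariant theory and high-precision semidefinite programming. Verifying these by interval arithmetic took up to two days per body, and several weeks for the octahedron. We know of no other proof of their bounds.

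We use no computer, and the only general tool we need is the following volume argument, which goes back to Blichfeldt \cite{Blichfeldt}.

\begin{proposition}
\label{prop:weights}
Let $X + \Kcal$ be a packing and let $V > 0$. Suppose that for each $p \in X$ there is a measurable function $\phi_p \geq 0$ such that
\begin{enumerate}
\item[(i)] $\phi_p$ vanishes outside a ball of fixed radius around $p$,
\item[(ii)] $\sum_{p \in X} \phi_p \leq 1$,
\item[(iii)] $\int \phi_p \geq V$.
\end{enumerate}
Then the density of the packing is at most $\vol \Kcal / V$.
\end{proposition}

\begin{proof}
There is a constant $r_0$ such that $\phi_p$ vanishes outside $B(c, r + r_0)$ whenever $p + \Kcal$ meets $B(c,r)$. So there are at most $\vol B(c, r+r_0)/V$ such points $p$.
\end{proof}

\subsection{Upper bounds for five polytopes}

\begin{theorem}
\label{thm:main}
For each body $\Kcal$ in Table~\ref{table:bounds}, the number in the last column is an upper bound for $\delta(\Kcal)$.
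\end{theorem}

\begin{table}[htb]
\begin{center}
\begin{tabular}{llll}
Body & Best lattice & Bound of \cite{DGOV} & This paper\\
\hline
Tetrahedron & $0.3673\ldots$ & $0.37456\ldots$ & $0.37441$\\
Cuboctahedron & $0.9183\ldots$ & $0.93642\ldots$ & $0.93602$\\
Truncated cube & $0.9737\ldots$ & $0.98451\ldots$ & $0.98422$\\
Octahedron & $0.9473\ldots$ & $0.97291\ldots$ & $576/593 = 0.97133\ldots$\\
Truncated tetrahedron & $0.6809\ldots$ & $0.72920\ldots$ & $8/11 = 0.72727\ldots$\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Translative packings of Platonic and Archimedean solids. For the lattice densities see \cite{BetkeHenk}.}
\label{table:bounds}
\end{table}

The theorem contains the principal result of \cite{DGOV}, the bound for the tetrahedron, and every other bound proved there for a polytope. The paper \cite{DGOV} also bounds the densities of the unit balls of the $l^p_3$-norm for $p = 3, 4, 5, 6$. \emph{These four bounds are not proved here.}

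\subsection{Geometric strategy}

Sections~\ref{sec:cubes} and~\ref{sec:tetrahedra} contain the entire proof for the tetrahedron and the cuboctahedron. We pass to circumscribed unit cubes. Each corner of a cube is overlapped by at most one other cube, in a box of volume at most $1/27$. If all four corners of a facet are overlapped, then the next cube in front of this facet must fit between the four overlapping cubes. So either the boxes are far from having maximal volume, or there is empty space in front of the facet. A piecewise linear inequality expresses this alternative. In Section~\ref{sec:truncated-cubes} we treat the truncated cube in the same way, with edges in place of facets.

The closest earlier argument is that of Zong \cite{Zong2014}. From it we take the idea of assigning empty space to a body as its shadow in a given direction, which Zong traces back to L.~Fejes T\'oth, and of averaging over directions. Our Lemma~\ref{lem:corner} is a variant of his Lemma~2.4. Zong minimizes the shadow of a single corner exactly. We estimate the contribution of each corner only roughly, and gain from the interaction of different corners.

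In Sections~\ref{sec:octahedra} and~\ref{sec:truncated-tetrahedra} we use the classical method of Voronoi cells, for the norm whose unit ball is the octahedron. We slice the cells parallel to the facets. The triangles which appear in these slices are analogous to the corner tetrahedra of \cite[Section 3]{Zong2014}.

\subsection{Future research}

Zong \cite{Zong2018} conjectures that lattices are optimal for the tetrahedron, the cuboctahedron, and the octahedron, and he proposes a computer analysis of Euclidean Voronoi cells. We chose our constants to keep the proofs short. Can a finer study of overlapping cubes reach $18/49$?

The cubes circumscribed about smooth superballs can overlap along entire edges, so Lemma~\ref{lem:corner} fails for them. Is there a substitute which yields the four remaining bounds of \cite{DGOV}?

\section{Overlaps of circumscribed cubes}
\label{sec:cubes}

Throughout the paper we write $s_+ = \max(s,0)$. For $0 < L \leq 1$ let
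\[
\Kcal_L = \{\, x \in \R^3 : \|x\|_\infty \leq 1/2,\ \|x\|_1 \leq (3-L)/2 \,\}.
\]
This body has volume $1 - L^3/6$. It is the cuboctahedron for $L = 1$ and the truncated cube for $L = 2 - \sqrt{2}$. The set $X + \Kcal_L$ is a packing if and only if
\begin{equation}
\label{eq:packing}
\|p - q\|_\infty \geq 1 \quad\text{or}\quad \|p - q\|_1 \geq 3 - L \qquad \text{for all distinct } p, q \in X.
\end{equation}
The regular tetrahedron spanned by four vertices of a unit cube has volume $1/3$ and difference body $2\Kcal_1$. So its packings are also described by \eqref{eq:packing}, with $L = 1$.

Assume \eqref{eq:packing} and consider the open cubes $Q_p = p + (-1/2, 1/2)^3$ with $p \in X$. If two of them, $Q_p$ and $Q_q$, meet, then
\begin{equation}
\label{eq:overlap}
q - p = (\pm(1-a), \pm(1-b), \pm(1-c)), \qquad a, b, c > 0, \quad a + b + c \leq L,
\end{equation}
and their intersection is a box with sides $a$, $b$, $c$. The three signs specify a corner of $Q_p$. We say that $Q_q$ \defi{occupies} this corner, and we call $a$, $b$, $c$ the \defi{sides} of the corner. A corner which is not occupied is \defi{free} and has sides $0$, $0$, $0$.

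\begin{lemma}
\label{lem:corner}
Each corner is occupied by at most one cube. A ray parallel to a coordinate axis never enters two cubes at the same point.
\end{lemma}

\begin{proof}
Two vectors \eqref{eq:overlap} with the same signs have $l^\infty$-distance less than $1$ and $l^1$-distance less than $2L \leq 3 - L$, contrary to \eqref{eq:packing}. Two cubes entered at the same point would overlap and their centers would share a coordinate, contrary to \eqref{eq:overlap}.
\end{proof}

Let $n(x)$ be the number of cubes containing $x$, and call $x$ \defi{empty} if $n(x) = 0$. We put $\phi_p = 1/n$ on $Q_p$; later we add weight on empty points. Since $1/n \geq 1 - (n-1)/2$ for positive integers $n$, we have
\begin{equation}
\label{eq:inside}
\int_{Q_p} \phi_p \geq 1 - \frac12 \sum_{\text{corners of } Q_p} abc.
\end{equation}
The sides of a corner, taken in any order, satisfy
\begin{equation}
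\label{eq:amgm}
abc \leq \frac{a(b+c)^2}{4} \leq \frac{L^2}{16} (b+c).
\end{equation}
When we estimate $\int \phi_p$ we always translate $X$ so that $p = 0$.

\section{Tetrahedra and cuboctahedra}
\label{sec:tetrahedra}

In this section $L = 1$. A \defi{flag} is a facet $F$ of $Q_0$ together with one of its four corners. For a flag we denote by $a$ the side of the corner perpendicular to $F$ and by $b$, $c$ the other two sides. We put
\[
t = a - b - c, \qquad m = \min(1/2,\, 1 - b - c).
\]
We state definitions for the facet with outer normal $e_1$ and extend them by symmetry.

\subsection{Shadows of the facets}

A \defi{blocker} of $F$ is a point $(1 + g, r_2, r_3) \in X$ with $g \geq 0$ and $|r_2|, |r_3| < 1 - g$. The \defi{gap} of $F$ is the minimum of $1/4$ and of these numbers $g$. From now on $g$ denotes the gap. The \defi{shadow} of $F$ is the set of points
\[
(1/2 + h, x_2, x_3), \qquad 0 < h < g, \quad |x_2|, |x_3| < 1/2 - h,
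\]
for which $(x_2, x_3)$ does not lie in the projection of a cube occupying a corner of $F$.

The shadow consists of empty points. Indeed, if $Q_r$ contains such a point, then $0 < r_1 < 1 + h$ and $|r_2|, |r_3| < 1 - h$. For $r_1 < 1$ the cube occupies a corner of $F$, and for $r_1 \geq 1$ the point $r$ is a blocker with $r_1 < 1 + g$. Both are impossible.

Hence the ray from a point of the shadow in direction $-e_1$ enters $Q_0$ first. By Lemma~\ref{lem:corner} a point lies in at most six shadows of cubes, one for each direction. So we may add to $\phi_p$ the weight $1/6$ on each shadow of $Q_p$.

At height $h$, a corner of $F$ removes from the square $|x_2|, |x_3| < 1/2 - h$ an area of at most $(b-h)_+ (c-h)_+ \leq ((1-m)/2 - h)^2$. So the volume of the shadow is at least the sum over the four flags of $F$ of
\[
\int_0^g \Bigl( \bigl(\tfrac12 - h\bigr)^2 - \bigl(\tfrac{1-m}{2} - h\bigr)^2 \Bigr)\, dh = \frac{gm}{2} \Bigl(1 - g - \frac m2\Bigr).
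\]
We define the \defi{loss} $\ell$ of a corner and the \defi{gain} $G$ of a flag by
\[
\ell = \frac{32}{27} - 32abc \geq 0, \qquad G = \frac{16}{3}\, gm \Bigl(1 - g - \frac m2\Bigr) \geq \frac83\, gm.
\]
Together with \eqref{eq:inside} we get
\begin{equation}
\label{eq:total}
64 \int \phi_0 \geq 64 - \frac{256}{27} + \Sigma, \qquad \text{where} \quad \Sigma = \sum_{\text{corners}} \ell + \sum_{\text{flags}} G.
\end{equation}

\subsection{Distributing the loss of a corner}

Fix the constants
\[
\lambda = 5/27, \qquad \eps = 0.12, \qquad \theta = \lambda + 2\eps = 0.4251\ldots
\]
and define the \defi{charge} of a flag by
\[
w = \max\{\, 0,\ \eps - \min(a,b,c),\ \min(\theta, \lambda + t) \,\}.
\]

\begin{lemma}
\label{lem:charge}
The three charges at a corner add up to at most its loss.
\end{lemma}

\begin{proof}
In this proof name the sides so that $a \geq b \geq c$. The charges of the flags perpendicular to them satisfy $\theta \geq w_a \geq w_b \geq w_c$. From $ab \leq (1-c)^2/4$ we get
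\begin{equation}
\label{eq:loss}
\ell \geq \tfrac{32}{27} - 8c(1-c)^2 = \tfrac{8}{27} (1-3c)^2 (4-3c) \geq \tfrac89 (1-3c)^2.
\end{equation}

Suppose first that $w_b > (\eps - c)_+$. Then $w_a \leq \lambda + a - b - c$ and $w_b \leq \lambda + b - a - c$. So the sum of the charges is at most $\frac32 (w_a + w_b) \leq 3\lambda - 3c = (1 - 3c) - \frac49$. This is at most $\ell$, because $z - \frac49 \leq \frac89 z^2$ for every real $z$.

Now suppose that $w_b = (\eps - c)_+$. If $c \geq \eps$, the sum is at most $(\lambda + a - b - c)_+$. This is at most $\ell$, because $32abc \leq 2(b+c) \leq 1 - (a - b - c)$ by \eqref{eq:amgm}. If $c < \eps$, the sum is at most $\theta + 2(\eps - c)$. By \eqref{eq:loss} it then suffices to show $8c(1-c)^2 - 2c \leq 1 - 4\eps = 0.52$. The left side increases on $[0, \eps]$ and equals $0.503424$ at $c = \eps$.
\end{proof}

\subsection{Estimates for one facet}

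Call $y = w + G \geq 0$ the \defi{value} of a flag.

\begin{lemma}
\label{lem:value}
Every flag has $y \geq \min(\theta, \lambda + t + g)$. If $g = 1/4$, then $y \geq \theta/4$.
\end{lemma}

\begin{proof}
Since $a + b + c \leq 1$ we have $m \geq \min(1/2, (1+t)/2)$. If $t \geq -1/4$, then $G \geq \frac83 gm \geq g$, and the first claim follows. If $t < -1/4$, it follows from
\[
G \geq \tfrac43 g (1+t) = g + \tfrac43 g \bigl(t + \tfrac14\bigr) \geq g + t + \tfrac14.
\]
For $g = 1/4$ we have $G = m - \frac23 m^2$, which increases on $[0, 1/2]$. If $m < \eps$, then $a \leq m$ and so $w \geq \eps - m$. Hence, for every $m$, we have $y \geq \eps - \frac23 \eps^2 = 0.1104 > \theta/4$.
\end{proof}

If $g < 1/4$ we choose a blocker $r = (1 + g, r_2, r_3)$. The \defi{leading corner} of $F$ is the one whose signs are those of $r$, where zero counts as positive.

\begin{lemma}
\label{lem:blocker}
Let $g < 1/4$.
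\begin{enumerate}
\item[(i)] If the leading corner is occupied, its flag has $y \geq \min(\theta, \lambda + |r_2| + |r_3|)$.
\item[(ii)] Let $j \in \{2,3\}$. If the corner which differs from the leading one only in the $j$-th sign is occupied, its flag has $y \geq \eps - |r_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any occupied corner of $F$. Reflect the coordinates so that the occupying cube has center $q = (1-a, 1-b, 1-c)$. Since $b, c > 0$ and $\lambda \geq \eps$, both statements follow once we show that, in these coordinates,
\[
b \leq -r_2, \qquad \text{or} \qquad c \leq -r_3, \qquad \text{or} \qquad y \geq \min(\theta, \lambda + r_2 + r_3).
\]
Assume that the first two inequalities fail. Then the last two coordinates of
\[
r - q = (a + g,\ b + r_2 - 1,\ c + r_3 - 1)
\]
have absolute value less than $1$. If $a + g \geq 1$, then $t + g \geq 1 - b - c \geq a \geq 3/4$, and Lemma~\ref{lem:value} gives $y \geq \theta$.

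Otherwise $\|r - q\|_1 \geq 2$ by \eqref{eq:packing}. The first two coordinates of $r - q$ add up to less than $a + b < 1$, because $r_2 < 1 - g$. So the second coordinate must be negative, and likewise the third. Now $\|r - q\|_1 \geq 2$ reads $t + g \geq r_2 + r_3$, and Lemma~\ref{lem:value} applies again.
\end{proof}

Call a facet \defi{full} if its four corners are occupied. Then
\begin{equation}
\label{eq:full}
\text{the values of the flags of a full facet add up to at least } \theta.
\end{equation}
For $g = 1/4$ this is Lemma~\ref{lem:value}. For $g < 1/4$, either the leading corner alone contributes $\theta$, or the three estimates of Lemma~\ref{lem:blocker} add up to $\lambda + 2\eps = \theta$.

\subsection{Counting free corners}

We claim that
\begin{equation}
\label{eq:sigma}
\Sigma \geq \tfrac{32}{27} + 3\theta = 2.4607\ldots
\end{equation}
Let $k$ be the number of free corners. By Lemma~\ref{lem:charge} we have $\Sigma \geq \frac{32}{27} k + \Sigma'$, where $\Sigma'$ is the sum of the values of the flags at occupied corners and of the gains of the flags at free corners. This settles $k \geq 3$. For $k = 0$ there are six full facets, and for $k = 1$ there are three. As $3\theta > 32/27$, both cases follow from \eqref{eq:full}.

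For $k = 2$ it suffices to show $\Sigma' \geq \eps$, since $64/27 + \eps > 2.49$. If the two free corners lie on a common facet, the opposite facet is full and we are done. So we may assume that they are $\pm(1/2, 1/2, 1/2)$.

Let $g_1, g_2, g_3$ be the gaps of the facets with outer normals $e_1, e_2, e_3$. The flags at their common free corner have $m = 1/2$, so their gains are at least $g_1, g_2, g_3$. We may therefore assume that all $g_i < 1/4$. Let $r^1, r^2, r^3$ be the chosen blockers. If one of them has a negative coordinate, its leading corner is occupied, and $\Sigma' \geq \lambda$ by Lemma~\ref{lem:blocker}(i). If all coordinates are nonnegative and $r^i_j \leq g_j$ for some $i \neq j$, then $\Sigma' \geq (\eps - g_j) + g_j$ by Lemma~\ref{lem:blocker}(ii).

In the remaining case the three distinct points $r^i$ lie in the box $\prod_j (g_j, 1 + g_j]$. Their $l^\infty$-distances are less than $1$. Their three $l^1$-distances add up to less than $6$, because each coordinate contributes twice its range. This contradicts \eqref{eq:packing} and proves \eqref{eq:sigma}.

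From \eqref{eq:total} and \eqref{eq:sigma} we get $64 \int \phi_0 \geq 64.72 - 209/27$, so $\int \phi_0 > 0.8903$. Proposition~\ref{prop:weights} gives the bounds
\[
\frac{1/3}{0.8903} < 0.37441 \qquad \text{and} \qquad \frac{5/6}{0.8903} < 0.93602
\]
for the tetrahedron and the cuboctahedron. \qed

\section{Truncated cubes}
\label{sec:truncated-cubes}

Now let $L = 2 - \sqrt2$. Consider an edge of $Q_0$ whose two corners are occupied. By symmetry we may assume that it is vertical and that the occupying cubes have centers
\[
q = (1-a, 1-b, 1-c), \qquad q' = (1-a', 1-b', c'-1).
\]
Put
\[
M = \max(c + c',\ |a - a'| + |b - b'|), \qquad \rho = (1 - L - M/2)_+.
\]

Suppose that $\rho > 0$. Then $Q_q$ lies above $Q_{q'}$ at vertical distance $1 - c - c' \in (0,1)$. In the horizontal plane take the open $l^1$-ball of radius $\rho$ around the midpoint of the projections of $q$ and $q'$. Its points have $l^1$-distance less than $1 - L < 1/2$ from both projections. The open prism over this ball between the two cubes has volume at least $2\rho^2(1-M)$.

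This prism consists of empty points. Indeed, its height is less than $1$, so a cube $Q_r$ which meets it also meets one of the two cubes, say $Q_q$, on the same vertical line. Then $\|r - q\|_\infty < 1$ and $\|r - q\|_1 < 1 + 1 + (1 - L)$, contrary to \eqref{eq:packing}.

Given a point of the prism and the position of the edge among the twelve edges of a cube, Lemma~\ref{lem:corner} determines first $Q_q$ and then $Q_0$. So we may add to $\phi_0$ the weight $1/12$ on each such prism. We put $\rho = M = 0$ for edges with a free corner. Each corner lies on three edges, so \eqref{eq:inside} gives
\begin{equation}
\label{eq:edges}
\int \phi_0 \geq 1 - \frac16 \sum_{\text{edges}} \bigl( abc + a'b'c' - \rho^2(1-M) \bigr).
\end{equation}

\begin{lemma}
Every term of the sum in \eqref{eq:edges} is at most $0.009$.
\end{lemma}

\begin{proof}
For an edge with a free corner the term is at most $L^3/27 < 0.009$. For the other edges we can choose two sides of each corner such that the four chosen sides add up to at most $2L - M$. If $M = c + c'$, or if $a - a'$ and $b - b'$ do not have opposite signs, choose $a, b, a', b'$. Otherwise, say, $a > a'$ and $b < b'$. Then $M \leq a + b'$ and we choose $b, c, a', c'$.

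Since $2L - M \leq 4L - 2 + 2\rho$, inequality \eqref{eq:amgm} gives
\[
abc + a'b'c' \leq \frac{L^2}{16} (4L - 2 + 2\rho) \leq 0.0074 + 0.043 \rho.
\]
On the other hand,
\[
\rho^2 (1 - M) = \rho^2 (2L - 1 + 2\rho) \geq 0.17 \rho^2 + 2\rho^3 \geq 0.043 \rho - 0.0016.
\]
For the last step, bound the convex function $0.17\rho^2 + 2\rho^3$ from below by its tangent at $\rho = 0.061$.
\end{proof}

Thus $\int \phi_0 \geq 0.982$, and $\delta(\Kcal_L) \leq (1 - L^3/6)/0.982 < 0.98422$. \qed

\section{Octahedra}
\label{sec:octahedra}

\subsection{Coordinates above a facet}

We work in the space $H = \{\, x \in \R^4 : \sum x_i = 0 \,\}$ with the norm $\|x\| = \max |x_i|$ and the volume element $dx_1\,dx_2\,dx_3$. Both are invariant under permutations of the coordinates and under $x \mapsto -x$. The body $\Ocal = \{\, x \in H : \|x\| \leq 1/2 \,\}$ is a regular octahedron of volume $2/3$.

We state definitions for the facet $F$ on which $x_4 = 1/2$. For $0 < \sigma < 1/3$, the \defi{level $\sigma$ above $F$} consists of the points
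\[
x = (z_1, z_2, z_3, 1) + \bigl(\tfrac{\sigma}{4} - \tfrac12\bigr)(1,1,1,1), \qquad z_j > 0, \quad z_1 + z_2 + z_3 = 1 - \sigma.
\]
They satisfy $\|x\| = x_4 = 1/2 + \sigma/4$, and $|x_j| < 1/2 - \sigma/4$ for $j \leq 3$. In particular, levels above different facets are disjoint. The volume element is $\frac14\, d\sigma\, dz_i\, dz_j$ for any $i \neq j$.

Let $0 \in X \subseteq H$. A point $d \in X$ \defi{claims} $x$ if $\|d\| \geq 1$ and $\|x - d\| \leq \|x\|$. For $x$ as above this forces $|d_j| < 1$ for $j \leq 3$, and $0 \leq d_4 \leq 1 + \sigma/2$. Writing $b_j = 1 + d_j$ for $j \leq 3$, we get
\begin{equation}
\label{eq:rival}
1 \leq d_4 \leq 1 + \sigma/2, \qquad 0 < z_j \leq b_j < 2, \qquad b_1 + b_2 + b_3 \leq 2.
\end{equation}
We then call $d$, or $b$, a \defi{rival} of $F$ at level $\sigma$. A point is a rival of at most one facet, since only one of its coordinates has absolute value at least $1$.

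\subsection{Unclaimed triangles}

Let $X + \Ocal$ be a packing, so that distinct points of $X$ have distance at least $1$. Fix a level $\sigma$ and put $\eta = \sigma/2$. By \eqref{eq:rival}, two rivals $b$, $b'$ of $F$ satisfy $|b_k - b'_k| \geq 1$ for some $k$.

A rival is \defi{outer} if some $b_k > 1 + \eta$, and \defi{inner} otherwise. An outer rival $d$ has two positive and two negative coordinates, all with absolute value in $(\eta, 1 + \eta]$. Two such points with the same signs would have distance less than $1$. So \emph{the eight facets together have at most six outer rivals}.

For $w \in \R^3$ with $w \geq 0$, let $\Delta(w)$ be the triangle in the level given by $z_j > w_j$ for all $j$. Its \defi{size} is $s = 1 - \sigma - w_1 - w_2 - w_3$, and its area is $s_+^2/2$.

\begin{lemma}
\label{lem:triangles}
If $F$ has $n \leq 1$ outer rivals, then there are at most $3 + n$ disjoint unclaimed triangles whose sizes add up to at least $1 - (3+n)\sigma$.
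\end{lemma}

\begin{proof}
We first find at most three disjoint triangles of total size at least $1 - 3\sigma$ in which no inner rival claims a point. They will have the following further property. If the outer rival $b'$ has $b'_k > 1 + \eta$, and $\{i,j,k\} = \{1,2,3\}$, then it claims points in at most one of them, and this triangle $\Delta(w)$ satisfies
\begin{equation}
\label{eq:split}
b'_i + b'_j \leq 1 - w_k.
\end{equation}

If every inner rival has a coordinate $b_j \leq \eta$, take $\Delta(\eta, \eta, \eta)$. Otherwise there is a rival $b \in (\eta, 1 + \eta]^3$, and we may assume $b_2, b_3 < 1$. Every other rival $b'$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $b'_k \geq 1 + b_k$ for some $k$, so that $b'$ is the outer rival and $b_k < 1$;
\item[(b)] $b'_1 \leq b_1 - 1 \leq \eta$, so that $b_1 > 1$.
\end{enumerate}
Choose $u$ with $\min(1, b_j) \leq u_j \leq 1$ for all $j$ and $u_1 + u_2 + u_3 = 2$. If (a) occurs, choose it with $u_k = b_k$. Take the triangles
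\[
\Delta(u_j e_j),\ j = 1,2,3, \quad \text{if } b_1 \leq 1; \qquad \Delta(\eta e_1 + u_j e_j),\ j = 2,3, \quad \text{if } b_1 > 1.
\]
They are disjoint because any two coordinates of $u$ add up to at least $1$. In both cases their total size is $1 - 3\sigma$. Neither $b$ nor a rival of kind (b) claims a point in them. A rival of kind (a) has $b'_i + b'_j \leq 1 - u_k \leq \min(u_i, u_j)$. So it can claim points only in the triangle with index $k$, and \eqref{eq:split} holds.

It remains to treat the case where the outer rival does claim a point of one triangle $\Delta(w)$. By \eqref{eq:split} there are $c_i \geq b'_i > w_i$ and $c_j \geq b'_j > w_j$ with $c_i + c_j = 1 - w_k$. Replace $\Delta(w)$ by its two parts $z_i > c_i$ and $z_j > c_j$. These are disjoint unclaimed triangles, and the total size drops by $\sigma$.
\end{proof}

Put $A_0 = (1-3\sigma)^2/6$ and $A_1 = (1-4\sigma)_+^2/12 \leq A_0/2$. By Lemma~\ref{lem:triangles} and the Cauchy--Schwarz inequality, the unclaimed area above a facet with $n$ outer rivals is at least $A_0$ for $n = 0$, and at least $A_1$ for $n = 1$. So it is at least $(2-n)A_1$ for every $n$. There are two facets with $n = 0$, and the other six contribute at least $(12 - 6)A_1$.

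Let $\phi_0$ be the indicator function of the interior of $\Ocal$ together with the unclaimed points of all levels. These points are strictly closer to $0$ than to any other point of $X$, so $\sum_p \phi_p \leq 1$. Moreover,
\[
\int \phi_0 \geq \frac23 + \frac14 \int_0^{1/3} (2A_0 + 6A_1)\, d\sigma = \frac23 + \frac14 \Bigl( \frac1{27} + \frac1{24} \Bigr) = \frac{593}{864}.
\]
Hence $\delta(\Ocal) \leq 576/593$. \qed

\section{Truncated tetrahedra}
\label{sec:truncated-tetrahedra}

We keep the coordinates of Section~\ref{sec:octahedra}. For $x \in H$ put
\[
N(x) = \max_{i \neq j}\, (x_i + x_j) = \max_{j \leq 3} |x_j + x_4|.
\]
The truncated tetrahedron is $\Kcal = \{\, x \in [0,1]^4 : \sum x_i = 3/2 \,\}$, translated into $H$. Its volume is $((3/2)^3 - 4(1/2)^3)/6 = 23/48$. The vertices of the polytope $\|x\| \leq 1$, $N(x) \leq 3/2$ are the permutations of
\[
(1, \tfrac12, -\tfrac12, -1) = (1, \tfrac12, 0, 0) - (0, 0, \tfrac12, 1),
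\]
so this polytope lies in $\Kcal - \Kcal$. Hence in a packing $X + \Kcal$ we have
\begin{equation}
\label{eq:packing2}
\|p - q\| \geq 1 \quad\text{or}\quad N(p - q) \geq 3/2 \qquad \text{for all distinct } p, q \in X.
\end{equation}

\subsection{Cells}

Let $0 \in X$. We label a vertex of $\Ocal$ by the set $\{i,j\}$ of its positive coordinates. It is \defi{capped} if some $d \in X$ has $\|d\| < 1$ and $d_i + d_j \geq 3/2$. From now on $d \in X$ claims $x$ only if $N(x - d) < 7/8$ holds in addition to the earlier conditions. Then \eqref{eq:rival} remains valid.

The \defi{cell} of $0$ consists of the unclaimed points $x$ with $N(x) < 7/8$ which satisfy $x_i + x_j < 3/4$ for every capped vertex $\{i,j\}$. The cells of distinct points $p$ and $q$ are disjoint. If $\|p - q\| \geq 1$, a common point would be claimed by one of them from the other. If $\|p - q\| < 1$, then by \eqref{eq:packing2} they cap opposite vertices of each other, and the corresponding inequalities separate the cells.

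Interior points of $\Ocal$ are never claimed, and the tip $x_i + x_j \geq 1 - \rho$ of $\Ocal$ has volume $\rho^3/3$. So if $k$ vertices are not capped, the part of the cell inside $\Ocal$ has volume
\begin{equation}
\label{eq:core}
\frac23 - \frac{6}{192} + k \Bigl( \frac{1}{192} - \frac{1}{1536} \Bigr) = \frac{61}{96} + \frac{7k}{1536}.
\end{equation}

\subsection{Segments along an edge}

Consider the edge $x_4 = -x_3 = 1/2$ of $F$. Its endpoints are $\{1,4\}$ and $\{2,4\}$. Let $\sigma, t > 0$ be such that
\[
M = \min(3/4 - \sigma/2,\ 1 - \sigma - 2t) > 5/8.
\]
In particular $\sigma < 1/4$. Let $\Lambda$ be the segment at level $\sigma$ given by $z_3 = t$ and $z_1, z_2 < M$. We measure length on it by $z_1$, so its length is $2M - 1 + \sigma + t$. Put $\mu = \max(t, 1/4 - t) \geq 1/8$. On $\Lambda$ we have
\[
z_1, z_2 > \max(t,\ \mu - \sigma/2), \qquad N(x) = \max_j z_j + \sigma/2 < 3/4.
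\]
It follows that segments belonging to different facets, edges, or parameters are disjoint, and that their unclaimed points lie in the cell. Also, each of the two end pieces $z_1 \leq \mu$ and $z_2 \leq \mu$ has length at most $\sigma/2$.

A \defi{rival on $\Lambda$} is a rival which claims a point of $\Lambda$. For this point, $N(x-d) < 7/8$ gives $b_3 \leq d_3 + d_4 < t + \sigma/2 + 7/8$. So $t \leq b_3 < t + 1$. By \eqref{eq:rival} and \eqref{eq:packing2}, two rivals $b$, $\tilde b$ on $\Lambda$ therefore satisfy
\begin{equation}
\label{eq:separated}
|b_j - \tilde b_j| \geq 1 \quad \text{for } j = 1 \text{ or } j = 2.
\end{equation}

Call an edge of $\Ocal$ \defi{bad} if, for one of its two facets and some $\sigma$ and $t$, a rival on the segment has $\max(b_1, b_2) > 1 + \mu$. Otherwise call it \defi{good}.

\begin{lemma}
\label{lem:bad}
There are at most $2k$ bad edges.
\end{lemma}

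\begin{proof}
Let $W$ be the set of all $d \in H$ with
\[
d_1, -d_2, -d_3, d_4 \in (\tfrac18, \tfrac98], \qquad d_1 + d_4 > 1, \qquad |d_2 + d_4|,\ |d_3 + d_4| < \tfrac34.
\]
It is invariant under the symmetries fixing the vertex $\{1,4\}$, and by \eqref{eq:packing2} it contains at most one point of $X$. A point which caps this vertex lies in $W$, because all its coordinates have absolute value in $(1/2, 1)$.

A rival on $\Lambda$ with $b_1 > 1 + \mu$ also lies in $W$. Indeed, \eqref{eq:rival} gives $t \leq b_2, b_3 < 1 - \mu$ and
\[
0 < d_2 + d_4 = 2 - b_1 - b_3 < 1 - \mu - t \leq 3/4,
\]
and likewise for $d_3 + d_4$. So if such a rival exists, the vertex $\{1,4\}$ is not capped. The vertex then determines the rival and hence the facet, and only two edges of this facet contain the vertex.
\end{proof}

The symmetry $\iota(x) = -(x_1, x_2, x_4, x_3)$ preserves our edge and exchanges its two facets. Let $f$ and $f'$ be the unclaimed lengths on $\Lambda$ and on $\iota\Lambda$.

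\begin{lemma}
\label{lem:good}
For a good edge we have $f + f' \geq 4M - 5/2$.
\end{lemma}

\begin{proof}
If every rival on $\Lambda$ has $\min(b_1, b_2) \leq \mu$, then only points of the end pieces are claimed, and $f \geq 2M - 1 \geq 4M - 5/2$. So assume that some rival $b$ on $\Lambda$ has $b_1, b_2 > \mu$. It claims no point in the two disjoint pieces $z_1 > b_1$ and $z_2 > b_2$.

Since the edge is good, \eqref{eq:separated} shows that any other rival on $\Lambda$ has $\tilde b_j \leq b_j - 1 \leq \mu$ for an index $j \leq 2$ with $b_j > 1$. There is at most one such index. Hence
\[
f \geq (M - b_1)_+ + (M - b_2)_+ - \sigma/2,
\]
and the last term can be omitted if $b_1, b_2 \leq 1$. As $M - 1 < -\sigma/2$, we get in all cases
\[
f \geq M - b_j - \sigma/2 \quad (j = 1,2), \qquad f \geq 2M - b_1 - b_2.
\]
Applying this argument to $\iota X$, we may assume that the same inequalities hold for $f'$ and a rival $b'$, which corresponds to a point $d' \in \iota X$.

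Suppose that $f + f' < 4M - 5/2$. Since $5/2 - 2M \geq 1 + \sigma$, we obtain
\[
b_j + b'_j > 1 \quad (j = 1,2), \qquad b_1 + b_2 + b'_1 + b'_2 > 5/2, \qquad b_1 + b_2,\ b'_1 + b'_2 > 1 + \sigma.
\]
In particular $b_3, b'_3 < 1 - \sigma$. Consider the following difference of two points of $X$:
\[
v = \iota d' - d = (2 - b_1 - b'_1,\ 2 - b_2 - b'_2,\ 1 - b_3 - d'_4,\ 1 - b'_3 - d_4).
\]
It satisfies $v_1, v_2 < 1$, $v_1 + v_2 < 3/2$, and $-1 < v_3, v_4 < 0$. Then $v_1 + v_2 > 0$, so $v_1, v_2 > -1$. Thus $0 < \|v\| < 1$ and $N(v) < 3/2$, contrary to \eqref{eq:packing2}.
\end{proof}

By Lemma~\ref{lem:good}, every good edge adds to the cell a volume of at least
\[
\frac14 \iint_{\sigma, t > 0} (4M - 5/2)_+ \, dt\, d\sigma = \frac14 \int_0^{1/4} \frac{(1 - 4\sigma)(5 - 12\sigma)}{64}\, d\sigma = \frac{1}{512}.
\]
By \eqref{eq:core} and Lemma~\ref{lem:bad}, the volume of the cell is therefore at least
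\[
\frac{61}{96} + \frac{7k}{1536} + \frac{12 - 2k}{512} \geq \frac{253}{384}.
\]
Proposition~\ref{prop:weights}, applied to the indicator functions of the cells, gives $\delta(\Kcal) \leq \frac{23}{48} \cdot \frac{384}{253} = \frac{8}{11}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
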